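# Growth of rotation sets forces homoclinic tangencies in every homotopy class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addas-Zanata studied generic $C^\infty$ families of area-preserving torus diffeomorphisms. He proved that when a rational vector enters the interior of the rotation set, the unstable manifold of a saddle becomes tangent to certain integer translates of its stable manifold. We prove that tangencies occur with *every prescribed* translate, in *every* family of $C^2$ diffeomorphisms whose rotation set grows to a set with interior. Neither genericity nor preservation of area is needed. The reason is a monotonicity theorem: if in one homotopy class no homoclinic points are born, then, up to bounded distance in the plane, no new orbits appear. We also show that in Addas-Zanata's setting there are no tangencies in outward directions at the critical parameter itself, a point he left open.

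## 1. Introduction

### 1.1. Definitions

Let $f$ be a $C^1$ diffeomorphism of $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ with a lift $F$ such that, for some integer $k$,
$$F(z+a)=F(z)+(a_1+ka_2,\,a_2)\qquad(a\in\mathbb Z^2).$$
If $k=0$, then $f$ is homotopic to the identity. Its rotation set $\rho(F)\subset\mathbb R^2$ is the set of limits of $(F^{n_i}(z_i)-z_i)/n_i$ with $n_i\to\infty$ [8]. If $k\ne0$, then $f$ is homotopic to a Dehn twist, and $\rho(F)\subset\mathbb R$ is defined using only the second coordinate.

In both cases $\rho(F)$ is compact and convex, and consists of the mean displacements of the invariant probability measures. It is therefore upper semicontinuous: if $F_i\to F$ uniformly and $r\in\rho(F_i)$ for all $i$, then $r\in\rho(F)$.

A *saddle* is a point $P\in\mathbb R^2$ projecting to a hyperbolic periodic saddle of $f$. We write $W^u(P)$ and $W^s(P)$ for the lifts through $P$ of its invariant manifolds. The point $P$ divides each of them into two *branches*. For $w\in\mathbb Z^2$, an intersection or tangency of $W^u(P)$ with $W^s(P)+w$ is said to have *class $w$*. The saddle has a *full mesh* if $W^u(P)$ crosses $W^s(P)+w$ for every $w$. Here "crosses" means topological transversality, as defined in §2.

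A *family* is a path $t\mapsto f_t$, continuous in the $C^1$ topology, with continuously chosen lifts $F_t$. Let $P_t$ be the hyperbolic continuation of a saddle. Let $u_t,s_t:\mathbb R\to\mathbb R^2$ parametrize an unstable and a stable branch, continuously in $t$, and put
$$Z_w=\{(t,x,y):u_t(x)=s_t(y)+w\}.$$

A point $(t_*,x,y)\in Z_w$ is a **birth of class $w$** if no path in $Z_w\cap\{t\le t_*\}$ joins it to $\{t<t_*\}$. We use this term only when the family is defined to the left of $t_*$.

By the implicit function theorem, **every birth is a tangency**. A generically unfolding quadratic tangency is a birth exactly when it creates two transverse intersections as $t$ increases.

### 1.2. Previous results

The main theorem of Addas-Zanata [3] concerns a generic $C^\infty$ family of area-preserving diffeomorphisms homotopic to the identity, and a rational vector $r$, such that
$$\operatorname{int}\rho(F_{\bar t})\neq\emptyset,\qquad r\in\partial\rho(F_{\bar t}),\qquad r\in\operatorname{int}\rho(F_t)\ \text{ for }t>\bar t.\tag{1}$$
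Let $v$ be an outward unit normal to a supporting line at $r$. The theorem gives a saddle $P$ of rotation vector $r$ and a constant $K$ with these properties.

- At $\bar t$, the saddle has a transverse intersection of some nonzero class. For $t>\bar t$ near $\bar t$, it has a full mesh.
- If $w\cdot v>K$, there are parameters $t_i\downarrow\bar t$ with generically unfolding quadratic tangencies of *some* class $w'$ satisfying $|(w'-w)\cdot v|\le K/4$.

The component of $w'$ perpendicular to $v$ is not controlled. The second remark after that theorem leaves open whether tangencies with $w\cdot v>0$ occur at $\bar t$ itself.

In [4, §3.3], Addas-Zanata formulates the appearance of tangencies for generic families of torus diffeomorphisms more broadly, including the Dehn twist classes. To my knowledge these are the strongest previous results. The theorem of Pujals and Sambarino [9] approximates any surface diffeomorphism by Axiom A maps or by maps with tangencies. It uses $C^1$ perturbations and does not apply within a given family.

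We use two results of Addas-Zanata.

**Mesh theorem.** *If $f$ is $C^2$ and $r$ is a rational point of $\operatorname{int}\rho(F)$, then some saddle of rotation vector $r$ has a full mesh.*

This comes from [1], where preservation of area is a standing assumption. For the statement without it, see [2, Theorem 4] in the identity class and [4, §2.3] in both classes.

**Boundary saddle** ([3, Step 1 and Lemma 2]). *Under the hypotheses of the main theorem of [3], the saddle $P$ constructed there has four unbounded branches at $t=\bar t$.*

### 1.3. New results

Theorems 1 and 2 and Corollary 3 hold in the identity class and in the Dehn twist classes.

**Theorem 1 (monotonicity).** *Let $(f_t)_{t\in[t_0,t_1]}$ be a family of $C^1$ diffeomorphisms, with a continued saddle $P_t$ that has a full mesh for every $t$. Suppose that, for one $w\in\mathbb Z^2$, this saddle has no birth of class $w$ in $(t_0,t_1]$. Then there is $R$ such that for every $z\in\mathbb R^2$ there is $z'\in\mathbb R^2$ with*
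$$|F_{t_1}^n(z)-F_{t_0}^n(z')|\le R\qquad\text{for all }n\in\mathbb Z.$$
*In particular, $\rho(F_{t_1})\subset\rho(F_{t_0})$.*

*If $u_t,s_t$ are continuously chosen branches that are unbounded for all $t$, it suffices to exclude births between $u_t$ and $s_t+w$.*

**Theorem 2 (arbitrary families).** *Let $(f_t)_{t\in[t_0,t_1]}$ be any family of $C^2$ diffeomorphisms with $\rho(F_{t_1})\not\subset\rho(F_{t_0})$. There is $t_*\in(t_0,t_1]$ with the following property. For every rational $r\in\operatorname{int}\rho(F_{t_1})$, the map $f_{t_*}$ has a saddle of rotation vector $r$ whose continuation has births of every class $w\in\mathbb Z^2$ in every interval $(t_*-\delta,t_*]$.*

Here $\rho(F_{t_0})$ may have empty interior.

**Corollary 3.** *Let $\Lambda$ be a locally path-connected space, and let $\lambda\mapsto F_\lambda$ be a $C^1$-continuous map into lifts of $C^2$ diffeomorphisms. Put $\mathcal N=\{\lambda:\operatorname{int}\rho(F_\lambda)\ne\emptyset\}$, and let $\lambda\in\overline{\mathcal N}$. Then either $\rho$ is constant near $\lambda$, or, for every $w$, every neighbourhood of $\lambda$ contains a parameter with a tangency of class $w$.*

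This applies to the spaces of all, or all area-preserving, diffeomorphisms of any smoothness from $C^2$ to $C^\infty$. It also applies to explicit families with no genericity to verify. For example, in the standard family and in the kicked Harper family [6], every boundary point of the diffusive region $\mathcal N$ lies in the closure of the tangency parameters of each class.

The next theorem describes the homoclinic classes $w$ that occur for a single map.

**Theorem 4.** *Let $f$ be $C^2$ and homotopic to the identity, with $\operatorname{int}\rho(F)\ne\emptyset$. Let $P$ be a saddle of rotation vector $r$, and consider the open convex cone*
$$C=\{\lambda(x-r):\lambda>0,\ x\in\operatorname{int}\rho(F)\}.$$

*(a) If $u$ and $s$ are unbounded unstable and stable branches of $P$, then $u$ crosses $s+w$ for every $w\in C\cap\mathbb Z^2$.*

*(b) If all four branches are unbounded, then $W^u(P)\cap(W^s(P)+w)=\emptyset$ for every $w\in\mathbb Z^2\setminus\overline C$.*

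Part (a) adapts Step 1 of [3]. The content of (b) is that tangential intersections are excluded too, whereas the usual horseshoe argument excludes only crossings.

Together these results sharpen the theorem of [3].

**Theorem 5.** *Let $(f_t)$ be a family of $C^2$ diffeomorphisms homotopic to the identity and satisfying (1). Let $P$ be a saddle of $f_{\bar t}$ with rotation vector $r$ and four unbounded branches. Let $C$ be the cone of Theorem 4 at $\bar t$. For every choice of an unstable branch $u_t$ and a stable branch $s_t$ of the continuation of $P$:*

*(a) At $t=\bar t$, the curve $u_t$ crosses $s_t+w$ if $w\in C$, and is disjoint from it if $w\notin\overline C$. In particular, there is no intersection, tangent or otherwise, of any class with $w\cdot v>0$.*

*(b) For $t>\bar t$ near $\bar t$, the curve $u_t$ crosses $s_t+w$ for all $w\in\mathbb Z^2$.*

*(c) For every $w\in\mathbb Z^2$, there are births between $u_t$ and $s_t+w$ at a sequence of parameters $t_i>\bar t$ converging to $\bar t$.*

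*Under the generic hypotheses of [3], this applies to the saddle found there. The crossings then contain transverse intersections, and the births are quadratic tangencies that unfold generically as $t$ increases.*

Thus both the threshold $K$ and the passage from $w$ to an unknown $w'$ disappear. Parts (a) and (b) also show that the outward classes appear without a first tangency. We make no claim in (a) about lattice points on $\partial C$.

## 2. Crossings

We use the maximum norm, and $e_1,e_2$ is the standard basis. Given a saddle $P$, choose $q\ge1$ and $m\in\mathbb Z^2$ such that $G=F^q-m$ fixes $P$ with positive eigenvalues. Then
$$G(z+a)=G(z)+Aa,$$
where $A$ fixes $e_1$ and preserves the second coordinate. The lift $G_b(z)=G(z-b)+b$ plays the same role for $P+b$. We abbreviate $W^u=W^u(P)$ and $W^s=W^s(P)$.

Invariant manifolds in the torus are injectively immersed lines. Consequently, *unstable manifolds of distinct saddles are disjoint*. In particular, the integer translates of $W^u$ are pairwise disjoint. The same holds for stable manifolds. Every statement below has a *mirror version*, obtained by replacing $f$ with $f^{-1}$.

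Two parametrized curves $\xi,\eta$ **cross** if, on some compact rectangle of parameters, the map $(x,y)\mapsto\xi(x)-\eta(y)$ has no boundary zero and has nonzero degree. In other words, two subpaths have nonzero algebraic intersection number. Crossing is symmetric, invariant under homeomorphisms, and stable under uniformly small perturbations.

**Lemma 6.** *Let $W$ be an invariant manifold or a branch, and let $\beta\subset W$ be a compact arc. Let $\Omega\cong\mathbb R^2$ be a chart whose horizontal axis is an open arc of $W$ containing $\beta$. Let $\xi$ be a compact path.*

*If a subpath of $\xi$ in $\Omega$ joins the two open half-planes, then $\xi$ crosses $W$. Otherwise, an arbitrarily small perturbation, supported near $\xi^{-1}(\beta)$, makes $\xi$ disjoint from $\beta$. In the latter case $\xi$ does not cross $\beta$.*

*Proof.* In the first case, the subpath has intersection number $\pm1$ with a long segment of the axis. In the second, only finitely many components of $\xi^{-1}(\Omega)$ meet the compact set $\xi^{-1}(\beta)$. Each is mapped into a closed half-plane. Near $\xi^{-1}(\beta)$, push it vertically into the open half-plane with a bump function. ∎

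Such a chart exists for every $\beta$. The lemma shows, in particular, that the topologically transverse intersections provided by the mesh theorem are crossings.

Fix Hartman–Grobman coordinates at $P$ in which $G(X,Y)=(2X,Y/2)$ on the box $\Pi=[-1,1]^2$. The next lemma collects forms of the topological inclination lemma. Part (c) is essentially [3, Lemma 0].

**Lemma 7.**

*(a) If $\xi$ crosses $W^s$ and $\eta$ crosses $W^u$, then $G^n\xi$ crosses $\eta$ for all large $n$.*

*(b) The same conclusion holds if $\xi$ crosses both stable branches, and $\eta$ is a path in $\operatorname{int}\Pi$ that meets $\{Y=0\}$ without being contained in it.*

*(c) If $A$ is the identity and $W^u$ crosses $W^s+w$, then $w/n\in\rho(G)$ for some $n\ge1$.*

*(d) Let $u,s$ be an unstable and a stable branch of $P$. If $u$ crosses $s+a$, where $Aa=a\neq0$, then $u$ and $s$ are unbounded.*

*Proof.* Call a path in $\Pi$ *$\delta$-flat* if it joins the two vertical sides within $\{|Y|\le\delta\}$. We use the following observation.

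$(*)$ If a path in $\Pi$ joins $\{X\le-\varepsilon\}$ to $\{X\ge\varepsilon\}$ and $2^{-n}\le\varepsilon$, then its image under $G^n$ contains a $2^{-n}$-flat path. If the original path lies in $\{Y>0\}$, so does this flat path.

(a) Replace $\xi$ by a forward iterate and $\eta$ by a backward iterate, so that they cross compact segments of the axes in $\operatorname{int}\Pi$. By Lemma 6, $\xi$ has a subpath in $\operatorname{int}\Pi$ from $X<0$ to $X>0$, and $\eta$ has one from $Y<0$ to $Y>0$. The latter crosses every $\delta$-flat path when $\delta$ is small. Apply $(*)$.

(b) By symmetry, assume that $\eta$ has a subpath from $\{Y=0\}$ to $\{Y>0\}$. Apply Lemma 6 in the upper half of $\Pi$ to a forward iterate of $\xi$. By $(*)$, for any $\delta>0$, all sufficiently high iterates of $\xi$ contain flat paths in $\{0<Y\le\delta\}$. For small $\delta$ these cross the subpath of $\eta$.

(c) By iteration and Lemma 6, there are $\varepsilon>0$ and a compact arc $J\subset W^u$ such that $J-w$ lies in $\operatorname{int}\Pi$ and joins $X<-\varepsilon$ to $X>\varepsilon$. Write $J=G^j(J_0)$, with $J_0$ a segment of the horizontal axis.

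For small $\delta$, every $\delta$-flat path has a subpath traversing $J_0\times[-\delta,\delta]$ whose image under $G^j-w$ has the same two properties as $J-w$. By $(*)$, there is $n$ such that the image of every $\delta$-flat path under $G^n-w$ contains a $\delta$-flat path. Hence $G^{ni}(\Pi)$ meets $\Pi+iw$ for all $i\ge1$.

(d) By induction, using (a) at $P+ja$, the branch $u$ crosses $s+ja$ for every $j\ge1$. Iterating the intersection points shows that $u$ accumulates on every $P+ja$, and $s$ on every $P-ja$. ∎

## 3. Fences and meshes

Curves assembled from translates of stable and unstable arcs are used as barriers in [2, 3]. We use closed curves of this kind.

For $i=1,2$, suppose that $\gamma_i$ is a path running from $P$ along $W^u$ to a point of $W^s+e_i$, and then along $W^s+e_i$ to $P+e_i$. Choose compact arcs $\alpha\subset W^u$ and $\beta\subset W^s$, both containing $P$, with $\gamma_i\subset\alpha\cup(\beta+e_i)$. Choose an integer $D\ge1$ with $\gamma_1,\gamma_2\subset[-D,D]^2$, and put
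$$L=2D+4.$$

Let $S=c+[-N,N]^2$ be a lattice square. In its positively oriented boundary, replace every unit edge $[a,a+e_i]$ by $\gamma_i+a$, traversed in the corresponding direction. We call the resulting loop $\ell_S$ a *fence*. It satisfies
$$\ell_S\subset\bigcup_{a\in\partial S\cap\mathbb Z^2}\big((\alpha\cup\beta)+a\big).\tag{2}$$

**Lemma 8.** *Given $z\in\mathbb R^2$ and $b,b'\in\mathbb Z^2$, there is a square $S$, depending only on $z,b,b',D$, with $b,b'\notin\partial S$ and the following property. The fence $\ell_S$ has winding number $1$ around $z$, and $0$ around every $z'$ with $|z'-z|>L$.*

*Proof.* Take $c\in\mathbb Z^2$ with $|z-c|<1$. For one of $N=D+1,D+2,D+3$, the boundary $\partial S$ avoids $b$ and $b'$. The straight-line homotopy from $\partial S$ to $\ell_S$ stays within distance $D$ of $\partial S$. Both $z$ and $z'$ are farther than $D$ from $\partial S$, with $z$ inside and $z'$ outside. ∎

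**Lemma 9.** *Suppose that $W^u$ crosses $W^s+c$ for $c=\pm e_1,\pm e_2$.*

*(a) A curve that crosses one translate of $W^s$ crosses all of them. In particular, $P$ has a full mesh, and having a full mesh is a $C^1$-open property.*

*(b) A path of diameter greater than $L$ in the unstable manifold of any saddle of $f$ crosses every translate of $W^s$.*

*(c) Such a path crosses every translate of every unbounded stable branch $s$ of $P$.*

*(d) $P$ has an unbounded unstable branch and an unbounded stable branch.*

*Proof.* (a) Suppose that $\xi$ crosses $W^s+b$, and let $c\in\{\pm e_1,\pm e_2\}$. By Lemma 7(a) at $P+b$, for large $n$ the curve $\xi$ crosses
$$G_b^{-n}(W^s+b+c)=W^s+b+A^{-n}c.$$
Using $c=\pm e_2$ repeatedly, we reach any prescribed second coordinate. Using $c=\pm e_1$, we then adjust the first coordinate. Openness follows because only four crossings are required.

(b) The path meets $W^u+b$ for at most one $b$. By Lemma 8, there is a fence with that $b$ not on $\partial S$, and with different winding numbers at two points of the path. The path misses all the arcs $\alpha+a$ in (2). If it crossed no translate of $W^s$, Lemma 6 would push it off the finitely many disjoint arcs $\beta+a$, and hence off the fence. This contradicts the winding numbers. Now apply (a).

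(c) By the mirror version of (b), $s+w$ crosses $W^u+w$. The given path crosses $W^s+w$. Apply Lemma 7(a) at $P+w$, noting that $s+w$ is $G_w$-invariant.

(d) The curve $W^u$ meets $W^s+je_1$ for every $j\in\mathbb Z$. So $W^u$ and $W^s$ both accumulate on all the fixed points $P+je_1$ of $G$. ∎

We now show that homoclinic orbits of a single class approximate all orbits, up to a bounded error.

**Lemma 10.** *Let $P$ have a full mesh, and let $u,s$ be unbounded unstable and stable branches. There is $M$ with the following property. For all $w\in\mathbb Z^2$, $z\in\mathbb R^2$ and $n\ge0$, there are $h\in u\cap(s+w)$ and $a\in\mathbb Z^2$ such that*
$$|G^j(z)-G^j(h+a)|\le M\qquad(0\le j\le n).$$

*Proof.* By Lemma 9(c), $u$ crosses $s+e_1$ and $s+e_2$. We can therefore build fences with $\alpha\subset u\cup\{P\}$ and $\beta\subset s\cup\{P\}$. By Lemma 8, every connected set disjoint from $\Gamma=(\alpha\cup\beta)+\mathbb Z^2$ has diameter at most $L$.

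Put
$$d_n(z,z')=\max_{0\le j\le n}|G^jz-G^jz'|,\qquad \Gamma_n=(\alpha\cup G^{-n}\beta)+\mathbb Z^2 .$$
The set $\Gamma_n$ is closed and nowhere dense, and $G^j\Gamma_n\supset\Gamma$ for $0\le j\le n$. Choose $z_1\notin\Gamma_n$ with $d_n(z,z_1)\le1$. The component $V$ of $\mathbb R^2\setminus\Gamma_n$ containing $z_1$ has $d_n$-diameter at most $L$.

Finitely many disjoint arcs do not separate the plane. So $\partial V$ is not contained in $G^{-n}\beta+\mathbb Z^2$, and it must meet some $\alpha+a$. Hence there is $z_2\in u$ with $d_n(z,z_2+a)\le L+2$.

Since $u$ is unbounded, it contains an arc $J$ starting at $z_2$ with $d_n$-diameter exactly $L+1$. For some $j\in\{0,\dots,n\}$, the arc $G^jJ$ has diameter $L+1$. By Lemma 9(c), it meets $s+A^jw=G^j(s+w)$. Thus $J$ contains a point $h\in s+w$. The metric $d_n$ is invariant under integer translations, so $M=2L+3$ works. ∎

## 4. Proofs of Theorems 1 and 2 and Corollary 3

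### Proof of Theorem 1

Take $G_t=F_t^q-m$ as in §2, with $q,m$ independent of $t$. The difference $F_t^{qn}-G_t^n$ is a constant vector independent of $t$. Also, $F_{t_0}^j$ is Lipschitz and $F_{t_1}^j-F_{t_0}^j$ is bounded for $0\le j<q$. It therefore suffices to prove the orbit statement for $G_t$.

The relation "every orbit of $G_{t''}$ lies within a uniformly bounded distance of an orbit of $G_{t'}$" is transitive. By compactness, it suffices to prove it for all $t'<t''$ in some neighbourhood $I\subset[t_0,t_1]$ of an arbitrary parameter $\hat t$.

Choose unbounded branches at $\hat t$, using Lemma 9(d), or take the prescribed ones. Parametrize their continuations by injective $C^1$ immersions satisfying
$$G_t(u_t(x))=u_t(x+1),\qquad G_t(s_t(y))=s_t(y-1).$$
By the stable manifold theorem, these can be chosen to depend continuously on $t$ in $C^1_{\rm loc}$. They tend to $P_t$ at $-\infty$, uniformly in $t$.

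By Lemma 9(c), there are rectangles $B_1,B_2$ and a compact interval neighbourhood $I$ of $\hat t$ such that, for $t\in I$, the map
$$\Psi^i_t(x,y)=u_t(x)-s_t(y)-e_i$$
has no zero on $\partial B_i$ and has degree $d_i\neq0$ on $B_i$. By Lemma 7(d), $u_t$ and $s_t$ are unbounded for all $t\in I$.

Fix $t'<t''$ in $I$, and restrict all the sets $Z_b$ to $t\in[t',t'']$. They are closed, and the shift $\tau(t,x,y)=(t,x+1,y-1)$ maps $Z_b$ onto $Z_{Ab}$. For $\kappa=(t,x,y)$, write $t(\kappa)=t$ and $z(\kappa)=u_t(x)$.

**Step 1. There is $L$ such that $\operatorname{diam}z(\mathcal K)\le L$ for every $b\in\mathbb Z^2$ and every connected set $\mathcal K\subset Z_b$.**

The idea is that a moving homoclinic point cannot pass through a fence. The corners of a fence need not vary continuously with $t$, so we consider all choices of corners at once and count them by degree.

Put $B=B_1\times B_2$ and $\Psi_t=\Psi^1_t\times\Psi^2_t:B\to\mathbb R^4$. This map has degree $d_1d_2\ne0$. Each zero $\sigma$ of $\Psi_t$ determines paths $\gamma_1,\gamma_2$ as in §3, depending continuously on $(t,\sigma)$. One constant $D$ works for all of them. Let $L=2D+4$.

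Fix $\kappa_0\in\mathcal K$. Take the square $S$ of Lemma 8 for the point $z(\kappa_0)$ and the lattice points $0,b$. Denote the corresponding fences by $\ell_S(t,\sigma)$.

For $\kappa\in\mathcal K$ and $t=t(\kappa)$, the point $z(\kappa)$ belongs to $W^u(P_t)+a$ only for $a=0$, and to $W^s(P_t)+a$ only for $a=b$. By (2), it does not lie on $\ell_S(t,\sigma)$. The winding number $\omega(\kappa,\sigma)$ of this fence around $z(\kappa)$ is therefore a continuous integer-valued function on
$$\Sigma=\{(\kappa,\sigma)\in\mathcal K\times B:\Psi_{t(\kappa)}(\sigma)=0\}.$$
The sets $\Sigma'=\{\omega\ne0\}$ and $\Sigma''=\{\omega=0\}$ are disjoint and closed in $\mathcal K\times B$.

For $\kappa\in\mathcal K$, choose an open set $O\subset\operatorname{int}B$ that contains the fibre $\Sigma'_\kappa$ and whose closure misses $\Sigma''_\kappa$. Define
$$d(\kappa)=\deg(\Psi_{t(\kappa)},O,0).$$
By excision, this does not depend on $O$. Since $B$ is compact and $\Sigma',\Sigma''$ are closed, the same $O$ works for all nearby $\kappa$. Thus $d$ is locally constant, and hence constant on $\mathcal K$.

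At $\kappa_0$ every fence has winding number $1$, so $d(\kappa_0)=d_1d_2\ne0$. It follows that $\Sigma'_\kappa\neq\emptyset$ for every $\kappa\in\mathcal K$. Lemma 8 now gives $|z(\kappa)-z(\kappa_0)|\le L$.

**Step 2. Every component $\mathcal K$ of $Z_w$ meets $\{t=t'\}$.**

The issue is that a component might escape to infinity along the branches. This is prevented by the fact that homoclinic points cannot pass one another on a branch.

We use the Leray–Schauder continuation theorem [7]: if a homotopy of maps on a rectangle has no boundary zeros and has nonzero degree, then its zero set contains a continuum joining the two ends of the homotopy. Applied to $\Psi^1_t$, it gives a continuum $\mathcal B\subset Z_{e_1}$ meeting both $\{t=t'\}$ and $\{t=t''\}$. The shifts $\tau^j\mathcal B\subset Z_{e_1}$, $j\in\mathbb Z$, have the same property.

Suppose that $\mathcal K$ misses $\{t=t'\}$. We claim that $x$ is bounded on $\mathcal K$.

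Project to the $(t,x)$-strip $[t',t'']\times\mathbb R$. The projection of $\tau^j\mathcal B$ is a continuum joining the two boundary lines. It lies in $\{x_-+j\le x\le x_++j\}$, for constants $x_\pm$. It therefore separates $\{x<x_-+j\}$ from $\{x>x_++j\}$ in the strip.

If $x$ were unbounded on $\mathcal K$, the projections of $\mathcal K$ and of some $\tau^j\mathcal B$ would share a point $(t,x)$. For the corresponding coordinates $y,y'$ we would have
$$s_t(y)+w=u_t(x)=s_t(y')+e_1.$$
Disjointness of translates and injectivity give $w=e_1$ and $y=y'$. So $\mathcal K$ would meet, and hence contain, $\tau^j\mathcal B$. This is impossible because $\mathcal K$ misses $\{t=t'\}$. The claim follows.

The same argument in the $(t,y)$-strip, using injectivity of $u_t$ and disjointness of its translates, shows that $y$ is bounded. Hence $\mathcal K$ is compact.

Let $\kappa_*\in\mathcal K$ minimize $t$, so that $t_*=t(\kappa_*)>t'$. A path of intersections in $\{t\le t_*\}$ from $\kappa_*$ to a smaller parameter would have an initial piece contained in $\mathcal K$ and ending below $t_*$. No such path exists, so $\kappa_*$ is a birth of class $w$. This contradicts the hypothesis.

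**Step 3. Conclusion.**

Let $h\in u_{t''}\cap(s_{t''}+w)$, and let $\mathcal K$ be the corresponding component of $Z_w$. By Step 2, it contains a point $\kappa'$ with $t(\kappa')=t'$. Put $h'=z(\kappa')$. Step 1, applied to each connected set $\tau^j\mathcal K$, gives
$$|G_{t''}^j(h+a)-G_{t'}^j(h'+a)|=|G_{t''}^j(h)-G_{t'}^j(h')|\le L$$
for all $j\in\mathbb Z$ and $a\in\mathbb Z^2$.

By Lemma 10, every finite orbit segment of $G_{t''}$ therefore lies within $M+L$ of an orbit segment of $G_{t'}$. Apply this to $(G_{t''}^jz)_{|j|\le n}$, and let $z'$ be a limit point, as $n\to\infty$, of the approximating points at time $0$. Then $|G_{t''}^jz-G_{t'}^jz'|\le M+L$ for all $j\in\mathbb Z$.

The inclusion of rotation sets follows from their definition, since corresponding displacements differ by at most $2R$. ∎

### Proof of Theorem 2

By upper semicontinuity, the set $\{t:\rho(F_t)\supset\rho(F_{t_1})\}$ is closed. Let $t_*$ be its minimum. Then $t_*>t_0$, and $\rho(F_{t_*})\not\subset\rho(F_t)$ for every $t<t_*$.

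A rational point $r\in\operatorname{int}\rho(F_{t_1})$ lies in $\operatorname{int}\rho(F_{t_*})$. The mesh theorem gives a saddle of $f_{t_*}$ with rotation vector $r$ and a full mesh. By Lemma 9(a), it continues with a full mesh on $[t_*-\delta,t_*]$ for all small $\delta$. By Theorem 1, it has a birth of each class in $(t_*-\delta,t_*]$. ∎

### Proof of Corollary 3

Let $U$ be a path-connected neighbourhood of $\lambda$ on which $\rho$ is not constant. Choose $\lambda_1\in U\cap\mathcal N$ and $\lambda_0\in U$ with different rotation sets. If $\rho(F_{\lambda_1})\subset\rho(F_{\lambda_0})$, then $\lambda_0\in\mathcal N$, and we exchange the two points. Apply Theorem 2 to a path in $U$ from $\lambda_0$ to $\lambda_1$. ∎

## 5. Proof of Theorem 4

Here $G$ commutes with integer translations and preserves every translate of every branch of $P$. We have $0\in\rho(G)=q(\rho(F)-r)$, and $C$ is the cone over $\operatorname{int}\rho(G)$. By Lemma 7(c),
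$$W^u\text{ crosses }W^s+b\quad\Longrightarrow\quad b\in\overline C.\tag{3}$$

**Proof of (a).** Suppose first that $0\in\operatorname{int}\rho(G)$. The mesh theorem gives a saddle $Q$ with a full mesh, fixed with positive eigenvalues by some $H=G^N$. By Lemma 9(b) and its mirror version, $u$ crosses $W^s(Q)$ and $s+w$ crosses $W^u(Q)$. By Lemma 7(a), $u=H^nu$ crosses $s+w$.

Now suppose that $0\in\partial\rho(G)$, and let $w\in C\cap\mathbb Z^2$. A supporting line at $0$ shows that $w\ne0$ and $-w\notin\overline C$. By convexity, some positive rational multiple of $w$ lies in $\operatorname{int}\rho(G)$. The mesh theorem gives a saddle $Q$ with a full mesh, fixed with positive eigenvalues by $H=G^N-lw$, for some integers $N,l\ge1$. As before, $H^nu=u-nlw$ crosses $s$ for large $n$. So $u$ crosses $s+jw$ for some $j\ge1$.

As in [3], we reduce $j$ to $1$ by Brouwer's lemma (see [5]): a path-connected subset of the plane that is disjoint from its translate by $w$ is disjoint from its translate by every $jw$, $j\neq0$.

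Suppose that $u$ does not cross $s+w$. By (3), it does not cross $s-w$ either. Choose compact arcs $\alpha\subset u\cup\{P\}$ and $\beta\subset s\cup\{P\}$, starting at $P$, such that $\alpha$ crosses $\beta+jw$. Since $\alpha$ avoids $P\pm w$, Lemma 6 gives a path $\alpha'$ starting at $P$, arbitrarily close to $\alpha$, that misses $\beta+w$ and $\beta-w$.

If $\alpha'$ is close enough to $\alpha$, it misses $\alpha'+w$ and still meets $\beta+jw$. The path-connected set $E=\alpha'\cup\beta$ then misses $E+w$ but meets $E+jw$. This contradicts Brouwer's lemma.

**Proof of (b).** Suppose that a branch $u$ meets $s+w$, with $w\ne0$. We must show that $w\in\overline C$. We first prove two statements.

(i) *A $G$-invariant curve that crosses both stable branches of $P$ crosses $s+w$.*

(ii) *A $G$-invariant curve that crosses both unstable branches of $P+w$ crosses $u$.*

Iterating the intersection point backwards gives a point of $s+w$ on the horizontal axis in $\operatorname{int}\Pi$. From this point, $s+w$ leaves $\Pi$ in both directions. Indeed, in one direction it converges to the fixed point $P+w\notin\Pi$, and in the other it is unbounded.

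Let $\eta$ be the maximal arc of $s+w$ in $\operatorname{int}\Pi$ through this point. If $\eta$ lay in the horizontal axis, it would join the two ends of that axis and contain $P$. But $P\notin s+w$. So Lemma 7(b) applies to a subpath of $\eta$ and proves (i). Statement (ii) is the mirror version at $P+w$.

Now let $a\in C\cap\mathbb Z^2$. Such points exist because $C$ is a nonempty open cone. Let $u'$ be either unstable branch of $P$. By (a), $u'-a$ crosses both stable branches of $P$. By (i), it crosses $s+w$. Translating by $a+w$, we find that
$$u'+w\quad\text{crosses}\quad s+a+2w.$$
This holds for both choices of $u'$. By (ii), $s+a+2w$ crosses $u$. Hence $a+2w\in\overline C$ by (3).

The point $a+w$ is the midpoint of $a\in C$ and $a+2w\in\overline C$, so it belongs to the open convex set $C$. By induction, $a+nw\in C$ for all $n\ge0$. Dividing by $n$ and passing to the limit gives $w\in\overline C$. ∎

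## 6. Proof of Theorem 5

Part (a) is Theorem 4, together with the inclusion $\overline C\subset\{x:x\cdot v\le0\}$.

For (b), fix $a\in C\cap\mathbb Z^2$, which is nonzero. At $\bar t$, each unstable branch crosses the translate by $a$ of each stable branch. These four crossings persist for $t$ near $\bar t$. By Lemma 7(d), all four branches remain unbounded. For $t>\bar t$, the cone at $r$ is the whole plane, so Theorem 4(a) gives (b).

For (c), take any $t_1>\bar t$ in the range of (b). By (1), $\rho(F_{t_1})\not\subset\rho(F_{\bar t})$. By upper semicontinuity, $\rho(F_{t_1})\not\subset\rho(F_{t_0})$ for some $t_0\in(\bar t,t_1)$. Theorem 1, with the prescribed branches, gives a birth between $u_t$ and $s_t+w$ in $(t_0,t_1]$. Since $t_1$ can be arbitrarily close to $\bar t$, this proves (c).

Finally, assume the hypotheses of [3]. The saddle constructed there has four unbounded branches, as recalled in §1.2. Hypothesis 6 of [3] says that every nontransverse intersection is a quadratic tangency unfolding with nonzero speed. Such a tangency is isolated and has local intersection number zero, so every crossing contains a transverse intersection. Near such a tangency, $Z_w$ is a curve on which $t$ has a strict local extremum. At a birth this extremum is a minimum, so two transverse intersections are created as $t$ increases. ∎
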